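\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fdim}{\operatorname{fdim}}
\newcommand{\vcdim}{\operatorname{vcdim}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Left modularity and fractional dimension]{Left modularity and fractional dimension for convex geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fractional dimension of a convex geometry is not bounded by any function of its VC-dimension. This decides a case left open in the comparison of dimension parameters by Knauer and Trotter. Our examples are left modular lattices of VC-dimension two, which is the least possible value. We then determine how large the dimension of a left modular convex geometry on $N$ points can be. In VC-dimension two, the maximum order dimension is $\Theta(\log N)$, whereas the maximum fractional dimension is $\Theta(\log N/\log\log N)$. In each fixed VC-dimension $k\geq 3$, both maxima equal $N^{1-1/(k-1)}$ up to a logarithmic factor. The proofs use a left modular chain to replace linear extensions of the lattice by subsets of the ground set. As an application, we obtain the same exponent for the largest dimension of an arbitrary lattice of length $k$ with $N$ join-irreducible elements.
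\end{abstract}

\maketitle

\tableofcontents

\section{Summary and main results}\label{Sec: summary}

\subsection{Summary}
All sets and posets in this paper are finite. We write $[N]=\{1,\ldots,N\}$, with $[0]=\emptyset$, and $\lg$ denotes the logarithm to base two. The remaining terminology is explained in Section \ref{Sec: preliminaries}.

\medskip

Convex geometries are the combinatorial models of convex hulls; see \cite{EJ}. Such a geometry is both a set system and a lattice, so there are several ways to measure its dimension. Knauer and Trotter \cite{KT} considered six of them: the VC-dimension, the convex dimension, and the order, Boolean, local and fractional dimensions. For each pair of these parameters, they asked whether one can stay bounded on a family of convex geometries while the other does not. They constructed families of bounded VC-dimension on which the convex, order, Boolean and local dimensions all tend to infinity. On those families, however, the fractional dimension stays bounded. Their results therefore leave the following question undecided:
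\begin{center}
\emph{Is the fractional dimension of a convex geometry\\ bounded by a function of its VC-dimension?}
\end{center}
They also showed that the VC-dimension of a convex geometry is essentially the order of the largest standard example it contains. So the question asks whether standard examples are the only cause of large fractional dimension in this class. Interval orders suggest that they might be: these posets contain no standard example and have unbounded order dimension, but their fractional dimension is less than $4$ \cite{BS}.

\medskip

We answer the question in the negative, already for VC-dimension two. The examples are left modular, and for left modular convex geometries we also prove upper bounds. These match our lower bounds up to constant factors in VC-dimension two, and up to logarithmic factors in every larger VC-dimension.

\medskip

Besides \cite{KT}, three earlier works are close to ours. F\"uredi and Kahn \cite{FK2} proved that the lattice of a projective plane of order $q$ has dimension $\Omega(q/\log q)$, and studied upper bounds for lattices of length three. Rubinstein and Rubinstein \cite{RR} gave an embedding of intersection-closed set systems into extremal intersection-closed systems, with the VC-dimension multiplied by at most $11$. Applied to projective planes, their theorem points to a negative answer for a much larger VC-dimension. We have not seen this observed, and we do not use it. Finally, Segovia \cite{Se} expressed the dimension of a semidistributive left modular lattice as a chromatic number. Theorem \ref{Thm: intro resolving} below plays a similar role for left modular convex geometries, which in general satisfy only one of the two semidistributive laws.

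\subsection{Outline}
Our theorems are stated in Subsection \ref{Subsec: main results}. Section \ref{Sec: preliminaries} contains the definitions and a description of left modular chains in convex geometries. In Section \ref{Sec: resolving}, we translate the order dimension and the fractional dimension into covering problems on the ground set. Section \ref{Sec: two} treats VC-dimension two, where these become problems about rooted forests. The question above is answered in Subsection \ref{Subsec: binary tree}. Section \ref{Sec: higher} deals with larger VC-dimension and with lattices of bounded length. What remains open is recorded in Remark \ref{Rem: questions}.

\subsection{Main results}\label{Subsec: main results}
For a convex geometry $P$, we write $\dim P$, $\fdim P$ and $\vcdim P$ for its order dimension, fractional dimension and VC-dimension.

\begin{theorem}[Lemma \ref{Lem: tree geometry} and Theorem \ref{Thm: tree lower bound}]\label{Thm: intro separation}
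For every $h\geq 1$, there is a left modular convex geometry $T_h$ on $2^{h+1}-1$ points such that
\[
\vcdim T_h=2 \qquad\text{and}\qquad \fdim T_h\geq \frac{h}{2\lg h+4}.
\]
In particular, the fractional dimension of convex geometries is not bounded by a function of their VC-dimension.
\end{theorem}

The value two cannot be lowered, since a convex geometry of VC-dimension one is a chain. By \cite[Theorem 1.3]{KT}, the geometries $T_h$ have standard example number at most two. This is also optimal, because standard example number one forces dimension at most two \cite[Theorem 1.4]{KT}.

\medskip

Consider all left modular convex geometries with at most $N$ points and VC-dimension at most $k$. Let $D_k(N)$ be the maximum of their order dimensions, and let $F_k(N)$ be the maximum of their fractional dimensions. The next theorem shows that the geometries $T_h$ are optimal, up to constants, for both parameters.

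\begin{theorem}[Theorem \ref{Thm: growth two}]\label{Thm: intro two}
As $N\to\infty$, we have
\[
D_2(N)=\Theta(\log N)\qquad\text{and}\qquad F_2(N)=\Theta\Big(\frac{\log N}{\log\log N}\Big).
\]
\end{theorem}

From VC-dimension three on, the growth is polynomial. For comparison, the geometries $P(k,N)$ of \cite[Theorem 1.5]{KT} have order dimension $O(\log N)$ when $k$ is fixed.

\begin{theorem}[Theorem \ref{Thm: growth higher}]\label{Thm: intro higher}
For every $k\geq 3$, there are constants $c_k,C_k>0$ such that, for all $N\geq 2^k$,
\[
c_k\,\frac{N^{1-1/(k-1)}}{\log N}\ \leq\ F_k(N)\ \leq\ D_k(N)\ \leq\ C_k\,N^{1-1/(k-1)}\log N .
\]
\end{theorem}

We now describe our main tool. Number the points of a left modular convex geometry $P$ in the order in which they enter a left modular chain. Given $C\in P$ and a point $x\notin C$, we say that a set $A$ of points \emph{resolves} $(x,C)$ if $A$ contains $x$ and contains no point of $C$ larger than $x$.

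\begin{theorem}[Theorem \ref{Thm: resolving}]\label{Thm: intro resolving}
Let $P$ be a left modular convex geometry. Then $\dim P$ is the least number of sets needed to resolve all pairs $(x,C)$ as above, and $\fdim P$ is the optimum of the fractional version of this covering problem.
\end{theorem}

Finally, every lattice of length $k$ embeds as a poset into a left modular convex geometry of VC-dimension at most $k$ (Proposition \ref{Prop: completion}). This gives a consequence in which neither convexity nor left modularity appears.

\begin{corollary}[Corollary \ref{Cor: bounded length}]
Fix $k\geq 3$. Every lattice of length at most $k$ with $N\geq 2$ join-irreducible elements has order dimension $O(N^{1-1/(k-1)}\log N)$, and the exponent is best possible.
\end{corollary}

\section{Preliminaries and background}\label{Sec: preliminaries}

The material of this section is standard; see \cite{EJ, KT}. We include the short proofs that we need.

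\subsection{Dimension of posets}
Let $Q$ be a poset with at least two elements. A \emph{fractional realizer} of $Q$ assigns nonnegative weights to the linear extensions of $Q$ so that, whenever $a\not\leq b$, the extensions in which $b$ precedes $a$ have total weight at least one. The \emph{fractional dimension} $\fdim Q$ is the least total weight of a fractional realizer \cite{BS}. If only integer weights are allowed, the minimum is the \emph{order dimension} $\dim Q$ of Dushnik and Miller \cite{DM}. Thus $\fdim Q\leq\dim Q$. Neither parameter increases when we pass to a subposet.

The \emph{length} of $Q$ is the maximum size of a chain, minus one.

\subsection{Convex geometries}
A \emph{convex geometry} on a nonempty set $X$ of \emph{points} is a family $P$ of subsets of $X$, called \emph{closed sets}, with the following properties:
\begin{itemize}
\item $P$ contains $\emptyset$ and $X$, and is closed under intersection;
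\item if $C\in P$ and $C\neq X$, then $C\cup\{x\}\in P$ for some $x\notin C$.
\end{itemize}
The smallest closed set containing $S$ is denoted by $\cl(S)$, and we abbreviate $\cl(\{x\})$ to $\cl(x)$. Under inclusion, $P$ is a lattice with $C\wedge D=C\cap D$ and $C\vee D=\cl(C\cup D)$.

A set $I\subseteq X$ is \emph{shattered} if each of its subsets has the form $I\cap C$ with $C\in P$. The \emph{VC-dimension} of $P$ is the maximum size of a shattered set. We call $I$ \emph{independent} if $a\notin\cl(I\setminus\{a\})$ for every $a\in I$.

\begin{lemma}\label{Lem: basics}
Let $P$ be a convex geometry on $N$ points.
\begin{enumerate}
\item Consecutive members of a maximal chain of $P$ differ by one point.
\item If $C\in P$ and $x\notin C$, then $\cl(C\cup\{x\})\setminus\{x\}$ is closed.
\item A set is shattered if and only if it is independent.
\item If $\vcdim P\leq k$, then $|P|\leq (N+1)^k$.
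\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C\subsetneq D$ be closed. Enlarge $C$ to $X$ through closed sets, one point at a time, and intersect these sets with $D$. The first intersection different from $C$ is a closed subset of $D$ with $|C|+1$ points.

(2) Let $H$ be maximal among the closed sets that contain $C$ and omit $x$. Some one-point extension of $H$ is closed, and by maximality it is $H\cup\{x\}$. Hence $\cl(C\cup\{x\})\setminus\{x\}=\cl(C\cup\{x\})\cap H$.

(3) If $I$ is independent, then $I\cap\cl(J)=J$ for all $J\subseteq I$. Conversely, a closed set meeting $I$ in $I\setminus\{a\}$ shows that $a\notin\cl(I\setminus\{a\})$.

(4) A minimal set with a given closure is independent. So every closed set is the closure of at most $k$ points.
\end{proof}

\subsection{Left modular convex geometries}
An element $m$ of a lattice is \emph{left modular} if $(y\vee m)\wedge z=y\vee(m\wedge z)$ whenever $y\leq z$. A lattice is \emph{left modular} if some maximal chain consists of such elements; see \cite{LS}.

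\begin{definition}\label{Def: sorted}
A convex geometry $P$ on $[N]$ is \emph{sorted} if $C\cup[i]\in P$ for all $C\in P$ and all $i\in[N]$.
\end{definition}

Up to complementation and reversal of the order, these are the supersolvable antimatroids of Armstrong \cite{Ar}, and the next proposition is a form of his characterization of them.

\begin{proposition}\label{Prop: sorted}
A convex geometry is left modular if and only if it is sorted for some numbering of its points.
\end{proposition}

\begin{proof}
If $P$ is sorted, the sets $[i]$ form a maximal chain. For closed sets $C\subseteq D$, we have $(C\vee[i])\wedge D=C\cup([i]\cap D)$. This set is closed, so it equals $C\vee([i]\wedge D)$.

Conversely, by Lemma \ref{Lem: basics}(1), we may number the points so that every $[i]$ is closed and left modular. By induction on $i$, it suffices to prove that $C\cup\{i\}$ is closed whenever $C$ is closed, $[i-1]\subseteq C$ and $i\notin C$. By Lemma \ref{Lem: basics}(2), the set $D=\cl(C\cup\{i\})\setminus\{i\}$ is closed, and it contains $C$. Left modularity of $[i]$ gives
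\[
D=(C\vee[i])\wedge D=C\vee([i]\wedge D)=C\vee[i-1]=C .
\]
Hence $\cl(C\cup\{i\})=C\cup\{i\}$.
\end{proof}

\begin{remark}\label{Rem: recognizing sorted}
Suppose that a family of subsets of $[N]$ contains $\emptyset$, is closed under intersection, and is stable under all the maps $C\mapsto C\cup[i]$. Then it is a sorted convex geometry. Indeed, it contains $[N]$, and each of its other members can be extended by the least point that it omits.
\end{remark}

\section{Dimension of left modular convex geometries}\label{Sec: resolving}

In this section, $P$ is a sorted convex geometry on $X=[N]$. Note that $\cl(x)\subseteq[x]$ for every point $x$.

\subsection{Separations and resolving sets}

\begin{definition}
A \emph{separation} is a pair $(x,C)$ with $C\in P$ and $x\in X\setminus C$. Its \emph{shadow} is
\[
\sh(x,C)=\{a\in C\mid a>x\}.
\]
A set $A\subseteq X$ \emph{resolves} $(x,C)$ if $x\in A$ and $A\cap\sh(x,C)=\emptyset$.

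For $B\subseteq X$, consider nonnegative weights on the subsets of $B$ such that every separation $(x,C)$ with $x\in B$ is resolved by sets of total weight at least one. Let $\res^*(B)$ be the least possible total weight, and let $\res(B)$ be the minimum over integer weights.
\end{definition}

Both numbers are finite, because $\{x\}$ resolves $(x,C)$. If $B_1,\ldots,B_t$ partition $X$, then the definition gives
\begin{equation}\label{Eq: subadditive}
\res(X)\leq\res(B_1)+\cdots+\res(B_t).
\end{equation}

\begin{theorem}\label{Thm: resolving}
We have $\dim P=\res(X)$ and $\fdim P=\res^*(X)$.
\end{theorem}

\begin{proof}
Given $A\subseteq X$, let $\prec$ be the linear order on $X$ that lists first $X\setminus A$ and then $A$, both increasingly. Define a linear extension $\Lambda_A$ of $P$ by letting $C$ precede $D$ when the $\prec$-largest point of their symmetric difference lies in $D$. If $A$ resolves $(x,C)$, then $a\prec x$ for every $a\in C$. So, in $\Lambda_A$, the set $C$ precedes every closed set containing $x$. Whenever $D\not\subseteq C$, we can apply this to a point $x\in D\setminus C$. Transferring the weight of $A$ to $\Lambda_A$ therefore yields $\dim P\leq\res(X)$ and $\fdim P\leq\res^*(X)$.

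In the other direction, for a linear extension $\Lambda$ of $P$, put
\[
A_\Lambda=\{a\in X\mid [a-1]<_\Lambda\cl(a)\}.
\]
Fix a separation $(x,C)$. The set $H=C\cup[x-1]$ is closed and does not contain $\cl(x)$. So, in any fractional realizer, the extensions with $H<_\Lambda\cl(x)$ have total weight at least one. For such an extension, $x\in A_\Lambda$ because $[x-1]\subseteq H$. Moreover, each $a\in\sh(x,C)$ satisfies
\[
\cl(a)\subseteq H<_\Lambda\cl(x)\subseteq[a-1],
\]
so $a\notin A_\Lambda$. Thus $A_\Lambda$ resolves $(x,C)$. Transferring the weight of $\Lambda$ to $A_\Lambda$ proves the two reverse inequalities.
\end{proof}

\subsection{The rank of a shadow}
The \emph{rank} $\rk(B)$ of a set $B\subseteq X$ is the maximum size of an independent subset of $B$. By Lemma \ref{Lem: basics}(3), we have $\rk(X)=\vcdim P$. All our upper bounds depend on the following lemma.

\begin{lemma}\label{Lem: rank drops}
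If $(x,C)$ is a separation and $x\in B\subseteq X$, then
\[
\rk\big(B\cap\sh(x,C)\big)\leq\rk(B)-1 .
\]
\end{lemma}

\begin{proof}
Let $I\subseteq B\cap\sh(x,C)$ be independent. We show that $I\cup\{x\}$ is independent. First, $x\notin\cl(I)$, since $\cl(I)\subseteq C$. Next, let $a\in I$. The set $\cl(I\setminus\{a\})\cup[x]$ is closed and contains $(I\cup\{x\})\setminus\{a\}$. It omits $a$, because $I$ is independent and $a>x$.
\end{proof}

\section{Left modular convex geometries of VC-dimension two}\label{Sec: two}

Rooted forests are pictured with their roots on top, and each vertex counts as its own ancestor and descendant. Two vertices are \emph{comparable} if one is an ancestor of the other. A \emph{vertical path} is a path whose vertices are pairwise comparable.

\subsection{The geometry of a binary tree}\label{Subsec: binary tree}
Fix $h\geq 1$ and put $N=2^{h+1}-1$. We regard $[N]$ as the complete binary tree of depth $h$, with root $1$, in which the children of $v$ are $2v$ and $2v+1$. Let $R(v)$ be the set of ancestors of $v$, and put $R(0)=\emptyset$. Define
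\[
T_h=\{R(v)\cup[i]\mid 0\leq v\leq N,\ 0\leq i\leq N\}.
\]

\begin{lemma}\label{Lem: tree geometry}
The family $T_h$ is a sorted convex geometry of VC-dimension two.
\end{lemma}

\begin{proof}
For $i\leq j$, we have
\[
(R(u)\cup[i])\cap(R(v)\cup[j])=[i]\cup(R(u)\cap[j])\cup(R(u)\cap R(v)).
\]
The last two sets on the right are initial segments of $R(u)$, so their union has the form $R(w)$. By Remark \ref{Rem: recognizing sorted}, the family $T_h$ is a sorted convex geometry.

Every closed set contains the ancestors of its points, so $\cl(v)=R(v)$. In particular, $\{2,3\}$ is independent. Suppose that $a<b<c$ form an independent set. Then some $R(v)\cup[i]$ contains $b$ and $c$ but not $a$. This forces $i<a$, so $b,c\in R(v)$. Hence $b\in R(c)=\cl(c)$, a contradiction.
\end{proof}

\begin{theorem}\label{Thm: tree lower bound}
We have $\dim T_h\geq h$ and $\fdim T_h\geq h/(2\lg h+4)$.
\end{theorem}

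\begin{proof}
We use Theorem \ref{Thm: resolving}. If $x<w$ are leaves, then a set resolving $(x,R(w))$ contains $x$ but not $w$. At least $h$ sets are needed to distinguish all $2^h$ leaves, so $\dim T_h\geq h$.

For the second bound, we choose a separation at random. Choose uniformly, in turn, a number $t\in\{0,\ldots,h-1\}$, a vertex $v$ of depth $t$, and a leaf $w$ descending from $2v+1$. Then $(2v,R(w))$ is a separation, and its shadow is the path from $2v+1$ to $w$. It suffices to prove that every fixed set $A$ resolves this separation with probability at most $(2\lg h+4)/h$.

For a vertex $v$, let $f(v)$ be the proportion of leaves $w$ descending from $v$ for which the path from $v$ to $w$, including its ends, is disjoint from $A$. If $v$ is not a leaf, put
\[
g(v)=\frac{f(2v)+f(2v+1)}{2},\qquad
\gamma(v)=\begin{cases} f(2v+1)&\text{if } 2v\in A,\\ 0&\text{otherwise.}\end{cases}
\]
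Thus $f(v)=0$ if $v\in A$, and $f(v)=g(v)$ otherwise. If $\gamma_t$ is the mean of $\gamma$ over the vertices of depth $t$, the probability to be estimated is $\frac1h\sum_{t=0}^{h-1}\gamma_t$.

Let $\varphi(s)=s\lg(1/s)$, with $\varphi(0)=0$. This function is concave and at most one on $[0,\infty)$, and it is nonnegative on $[0,1]$. We claim that each vertex $v$ other than a leaf satisfies
\begin{equation}\label{Eq: entropy}
\begin{split}
\frac{\varphi(f(2v))+\varphi(f(2v+1))+\gamma(v)}{2}&\leq\varphi(g(v))\\
&\leq\varphi(f(v))+(g(v)-f(v))\lg h+\frac1h .
\end{split}
\end{equation}
If $2v\notin A$, the first inequality is concavity. If $2v\in A$, then $f(2v)=0$, and it follows from $\varphi(s/2)=(\varphi(s)+s)/2$. The second inequality is clear if $v\notin A$. If $v\in A$, then $f(v)=0$, and it follows from $\varphi(s)=s\lg h+\varphi(hs)/h$.

Let $M_t$ and $\Phi_t$ be the means of $f$ and $\varphi\circ f$ over the vertices of depth $t$. Both lie in $[0,1]$. Averaging \eqref{Eq: entropy} gives
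\[
\frac{\gamma_t}{2}\leq\Phi_t-\Phi_{t+1}+(M_{t+1}-M_t)\lg h+\frac1h .
\]
Summing over $t$, we obtain $\sum_{t=0}^{h-1}\gamma_t\leq 2(1+\lg h+1)$, as required.
\end{proof}

Together with Proposition \ref{Prop: sorted}, this proves Theorem \ref{Thm: intro separation}.

\subsection{Sets of rank two and rooted forests}
We next show that every set of rank two is governed by a forest. In a rooted forest, call a pair $(x,T)$ \emph{admissible} if $T$ is a vertical path, possibly empty, and $x$ is a vertex comparable with no vertex of $T$.

\begin{lemma}\label{Lem: forest}
Let $B$ be a set of rank at most two in a sorted convex geometry. There is a rooted forest on $B$ such that $(x,B\cap\sh(x,C))$ is admissible for every separation $(x,C)$ with $x\in B$.
\end{lemma}

\begin{proof}
Let the parent of $a\in B$ be the largest point of $(B\cap\cl(a))\setminus\{a\}$, and let $a$ be a root if this set is empty. Parents are smaller than their children, so we obtain a forest. All ancestors of $a$ belong to $\cl(a)$.

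List $T=B\cap\sh(x,C)$ as $a_1>\cdots>a_s$. By Lemma \ref{Lem: rank drops}, no set $\{a_i,a_{i+1}\}$ is independent. Since $a_i\notin\cl(a_{i+1})$, it follows that $a_{i+1}\in\cl(a_i)$. Hence $a_i$ has a parent $b$ with $a_{i+1}\leq b<a_i$. As $b\in B\cap C$ and $b>x$, we have $b\in T$, so $b=a_{i+1}$. Thus $T$ is a vertical path. Finally, ancestors of points of $T$ lie in $C$, and descendants of points of $T$ are larger than $x$. So $x$ is neither.
\end{proof}

We say that a set $A$ \emph{resolves} an admissible pair $(x,T)$ if $x\in A$ and $A\cap T=\emptyset$. To construct such sets, we use a variant of the heavy path decomposition; compare \cite{HT}.

Fix a rooted forest with $n\geq 1$ vertices, and put $h=\lfloor\lg n\rfloor$. Let $n(v)$ be the number of descendants of $v$, and call $\ell(v)=\lfloor\lg n(v)\rfloor$ the \emph{level} of $v$. Levels lie in $\{0,\ldots,h\}$ and weakly decrease as we descend. At most one child of $v$ has level $\ell(v)$. Therefore the connected components formed by the vertices of any one level are vertical paths, which we call \emph{threads}. We write $\ell(\pi)$ for the level of a thread $\pi$. Two comparable vertices of the same level lie in the same thread.

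The first construction uses binary codes of the kind familiar from labelling schemes for trees \cite{AGKR}.

\begin{proposition}\label{Prop: integral forest}
There are at most $6(h+1)$ sets which together resolve all admissible pairs.
\end{proposition}

\begin{proof}
For a thread $\pi$ with top vertex $v$, put $n(\pi)=n(v)$, and let the parent of $\pi$ be the thread containing the parent of $v$. Add a formal thread $\rho$, with $n(\rho)=n+1$, as the parent of all threads containing roots. The children $\sigma$ of any thread $\pi$ satisfy $\sum_\sigma n(\sigma)<n(\pi)$. By Kraft's inequality, we can give them nonempty binary words of lengths $\lceil\lg(n(\pi)/n(\sigma))\rceil$, none of which is a prefix of another.

Define the \emph{code} of a vertex by concatenating these words from $\rho$ down to its thread. At most $h+1$ words are involved, so the code has length at most $\lg(n+1)+h+1\leq 2h+2$. The code of an ancestor of $v$ is a prefix of the code of $v$, and vertices with equal codes lie in the same thread.

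For $i\in[2h+2]$ and $\beta\in\{0,1\}$, let $A_{i,\beta}$ consist of the vertices whose code has the letter $\beta$ in position $i$. Let $A_i$ consist of the vertices whose code has length $i$.

Let $(x,T)$ be admissible, and let $j$ be the length of the code of $x$. If $T$ is empty, then $A_j$ resolves the pair. Otherwise, let $a$ be the lowest vertex of $T$. If the codes of $x$ and $a$ have different letters in some position $i$, then one of $A_{i,0}$ and $A_{i,1}$ resolves $(x,T)$. If they do not, then any vertex of $T\cap A_j$ has the same code as $x$, and is therefore comparable with $x$. There is no such vertex, so $A_j$ resolves $(x,T)$.
\end{proof}

For fractional coverings, we can save a factor of order $\log h$. The saving resembles the one for independent sets in triangle-free graphs \cite{AKS}, but here it comes from a direct construction.

\begin{proposition}\label{Prop: fractional forest}
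There is a random set $A$ which resolves each admissible pair with probability at least
\[
\frac{\lg(h+2)}{288(h+2)} .
\]
\end{proposition}

\begin{proof}
Put $m=\lceil\lg(h+2)\rceil$ and $\varepsilon=1/(18(h+2))$. A \emph{mark} is a pair $(\pi,j)$, where $\pi$ is a thread and $j$ is an integer with $-m<j\leq\ell(\pi)$. It \emph{covers} a vertex $v$ in either of the following cases:
\begin{enumerate}
\item[(a)] $v$ is an ancestor of some vertex of $\pi$, and $\ell(v)<j+m$;
\item[(b)] $\ell(v)<j$, and the nearest ancestor of $v$ of level at least $j$ exists and lies in $\pi$.
\end{enumerate}

We first count the marks covering a given vertex $v$. In case (b), we have $1\leq j\leq h$, and $j$ determines $\pi$. This gives at most $h$ marks. In case (a), write $\ell(\pi)=\ell(v)-s$. Then $0\leq s<m$, and there are at most $m-s$ choices for $j$. Choose one descendant of $v$ from each thread of level $\ell(v)-s$ that contains one. These vertices are pairwise incomparable, and each has at least $2^{\ell(v)-s}$ descendants. So there are fewer than $2^{s+1}$ such threads. The number of marks covering $v$ is therefore at most
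\begin{equation}\label{Eq: marks}
h+\sum_{s=0}^{m-1}(m-s)2^{s+1}\leq h+2^{m+2}\leq 9(h+2)=\frac{1}{2\varepsilon}.
\end{equation}

Now \emph{retain} each thread with probability $1/2$, and \emph{select} each mark with probability $\varepsilon$, all independently. Let $A$ consist of the vertices which lie in a retained thread and are covered by no selected mark.

Let $(x,T)$ be admissible. By \eqref{Eq: marks}, we have $x\in A$ with probability at least $1/4$, which settles the case $T=\emptyset$. Otherwise, let $\tau$ be the thread of the top vertex of $T$. Admissibility implies $x\notin\tau$. Hence the event
\[
E=\{x\in A\text{ and $\tau$ is not retained}\}
\]
has probability at least $1/8$. This suffices if $T\subseteq\tau$.

Assume that $T\not\subseteq\tau$, and let $c$ be the highest vertex of $T\setminus\tau$. It is the top vertex of its thread. For each of the $m$ integers $j$ with $\ell(c)-m<j\leq\ell(c)$, let $u_j$ be the lowest vertex of $T$ of level at least $j$, and let $\pi_j$ be its thread. The mark $(\pi_j,j)$ covers all of $T\setminus\tau$: the vertices from $c$ to $u_j$ satisfy (a), and those strictly below $u_j$ satisfy (b). On the other hand, $\pi_j$ consists of descendants of $c$, so every vertex covered by this mark is comparable with $c$. In particular, the mark does not cover $x$.

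Consequently, the event that at least one of these $m$ marks is selected is independent of $E$. Its probability is $1-(1-\varepsilon)^m\geq m\varepsilon/2$, since $m\varepsilon\leq 1$. When both events occur, $A$ resolves $(x,T)$. This happens with probability at least $m\varepsilon/16$, which is at least the stated bound.
\end{proof}

\subsection{The two growth rates}
Lemma \ref{Lem: forest} transfers the last two propositions to sorted convex geometries. For the fractional statement, we divide the distribution of $A$ by the bound in Proposition \ref{Prop: fractional forest}.

\begin{corollary}\label{Cor: rank two}
Let $B$ be a nonempty set of rank at most two in a sorted convex geometry, and put $h=\lfloor\lg|B|\rfloor$. Then
\[
\res(B)\leq 6(h+1)\qquad\text{and}\qquad\res^*(B)\leq\frac{288(h+2)}{\lg(h+2)} .
\]
\end{corollary}

\begin{theorem}\label{Thm: growth two}
We have $D_2(N)=\Theta(\log N)$ and $F_2(N)=\Theta(\log N/\log\log N)$.
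\end{theorem}

\begin{proof}
For the upper bounds, number the points as in Proposition \ref{Prop: sorted}, and apply Theorem \ref{Thm: resolving} and Corollary \ref{Cor: rank two} with $B=X$. For the lower bounds, apply Lemma \ref{Lem: tree geometry} and Theorem \ref{Thm: tree lower bound} with $h=\lfloor\lg(N+1)\rfloor-1$.
\end{proof}

\section{Higher VC-dimension and lattices of bounded length}\label{Sec: higher}

In this section, $k\geq 3$ and $\theta=1-1/(k-1)$.

\subsection{A left modular completion}
The following construction is in the spirit of \cite{RR}, but its VC-dimension is controlled by the length of the given lattice.

\begin{proposition}\label{Prop: completion}
Let $L$ be a lattice of length at most $k$ with $N\geq 1$ join-irreducible elements. Then $L$ is isomorphic to a subposet of a sorted convex geometry on $[N]$ of VC-dimension at most $k$.
\end{proposition}

\begin{proof}
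Number the join-irreducible elements arbitrarily, and identify each element of $L$ with the set of join-irreducibles below it. Then $L$ is a family of subsets of $[N]$ which contains $\emptyset$ and $[N]$ and is closed under intersection. Let $\langle S\rangle$ be its smallest member containing $S$, and define
\[
P=\big\{C\subseteq[N]\ \big|\ x\notin\langle C\setminus[x]\rangle\text{ for every }x\in[N]\setminus C\big\}.
\]
This family contains $L$. It is closed under intersection, because $\langle\,\cdot\,\rangle$ is monotone. If $C\in P$ and $x\notin C\cup[i]$, then $(C\cup[i])\setminus[x]=C\setminus[x]$. Hence $C\cup[i]\in P$, and $P$ is a sorted convex geometry by Remark \ref{Rem: recognizing sorted}.

Let $I=\{a_1>\cdots>a_t\}$ be independent in $P$. For each $s$, apply the definition of $P$ to $C=\cl(I\setminus\{a_s\})$ and $x=a_s$. This gives $a_s\notin\langle a_1,\ldots,a_{s-1}\rangle$. Thus
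\[
\emptyset\subsetneq\langle a_1\rangle\subsetneq\langle a_1,a_2\rangle\subsetneq\cdots\subsetneq\langle a_1,\ldots,a_t\rangle
\]
is a chain in $L$, and $t\leq k$.
\end{proof}

We apply the completion to projective spaces. The next estimate is the fractional version, in arbitrary rank, of the bound of F\"uredi and Kahn for planes \cite{FK2}.

\begin{proposition}\label{Prop: projective}
Let $L$ be the lattice of subspaces of $\mathbb{F}_q^k$. It has length $k$ and $N=(q^k-1)/(q-1)$ join-irreducible elements, and
\[
\fdim L\geq\frac{q^{k-2}}{1+\ln N}.
\]
\end{proposition}

\begin{proof}
The join-irreducible elements are the $N$ projective points, and there are also $N$ hyperplanes. A uniformly random hyperplane $H$ contains a given point with probability $p=(q^{k-1}-1)/(q^k-1)$. It contains two given distinct points with probability $(q^{k-2}-1)/(q^k-1)\leq p^2$. So, for a set $S$ of $s$ points, the number of points of $S$ in $H$ has mean $sp$ and variance at most $sp(1-p)$. By Chebyshev's inequality, at most $N(1-p)/(sp)$ hyperplanes contain no point of $S$.

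Given a linear extension of $L$, list the points from last to first as $a_1,\ldots,a_N$. A hyperplane preceding $a_s$ contains none of $a_1,\ldots,a_s$. Hence the number of pairs $(a,H)$ in which the hyperplane $H$ precedes the point $a$ is at most
\[
\sum_{s=1}^N\frac{N(1-p)}{sp}\leq\frac{N(1-p)(1+\ln N)}{p}.
\]
There are $N^2(1-p)$ pairs with $a\not\leq H$. Every fractional realizer therefore has weight at least $pN/(1+\ln N)$, and $pN\geq q^{k-2}$.
\end{proof}

\subsection{Decomposition into blocks}
For the upper bound, we partition the points into blocks which either have rank at most two or meet all relevant shadows in few points. Blocks of the second kind are handled by random sampling, as in the bound of F\"uredi and Kahn for posets of bounded degree \cite{FK1}.

\begin{proposition}\label{Prop: upper higher}
If $P$ is a left modular convex geometry on $N$ points and $\vcdim P\leq k$, then
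\[
\dim P=O\big(k^2N^{\theta}\log(N+1)\big),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
We may assume that $P$ is sorted. For $2\leq j\leq k$, put $\Delta_j=N^{(j-1)/(k-1)}$. For $j=2,\ldots,k-1$ in turn, do the following: as long as the remaining points include a set of rank at most $j$ and size at least $\Delta_j$, remove such a set and call it a \emph{block of type $j$}. The points left at the end, if any, form one block of type $k$. For each $j$, there are at most $N/\Delta_j$ blocks of type $j$, and each has rank at most $j$.

By Corollary \ref{Cor: rank two}, the blocks of type two contribute at most $6N^\theta(\lg N+1)$ to the right side of \eqref{Eq: subadditive}.

Let $B$ be a block of type $j\geq 3$. Its points were still present at the end of stage $j-1$. So every subset of $B$ of rank at most $j-1$ has fewer than $\Delta_{j-1}$ points. Put $d=\lceil\Delta_{j-1}\rceil$. By Lemma \ref{Lem: rank drops}, every separation $(x,C)$ with $x\in B$ satisfies
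\[
|B\cap\sh(x,C)|\leq d-1 .
\]
Choose a subset of $B$ by including each point independently with probability $1/d$. It resolves a given separation of this kind with probability at least
\[
\frac1d\Big(1-\frac1d\Big)^{d-1}\geq\frac1{3d},
\]
where the left side is read as $1$ if $d=1$. By Lemma \ref{Lem: basics}(4), there are fewer than $(N+1)^{k+1}$ separations. So $\lceil 3d(k+1)\ln(N+1)\rceil$ independent samples resolve all those with $x\in B$ with positive probability. Hence $\res(B)=O(k\Delta_{j-1}\log(N+1))$.

Since $N\Delta_{j-1}/\Delta_j=N^\theta$, the blocks of type $j$ contribute $O(kN^\theta\log(N+1))$ in total. We sum over $j$ and apply \eqref{Eq: subadditive} and Theorem \ref{Thm: resolving}.
\end{proof}

We can now prove Theorem \ref{Thm: intro higher}.

\begin{theorem}\label{Thm: growth higher}
For $N\geq 2^k$, we have
\[
\frac{2^{-k}N^\theta}{1+\ln N}\leq F_k(N)\leq D_k(N)=O(k^2N^\theta\log N).
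\]
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{Prop: upper higher}. For the lower bound, let $q\geq 2$ be the largest power of two with $2q^{k-1}\leq N$. Then $N<2^kq^{k-1}$, so $q^{k-2}\geq 2^{-k}N^\theta$. The lattice of subspaces of $\mathbb{F}_q^k$ has at most $2q^{k-1}\leq N$ join-irreducible elements. By Proposition \ref{Prop: completion}, it is a subposet of a left modular convex geometry with at most $N$ points and VC-dimension at most $k$. Proposition \ref{Prop: projective} now gives the bound.
\end{proof}

\begin{corollary}\label{Cor: bounded length}
Every lattice of length at most $k$ with $N\geq 2$ join-irreducible elements has order dimension $O(k^2N^\theta\log N)$. For fixed $k$, the exponent $\theta$ cannot be lowered, even for the fractional dimension.
\end{corollary}

\begin{proof}
The bound follows from Propositions \ref{Prop: completion} and \ref{Prop: upper higher}. The second assertion follows from Proposition \ref{Prop: projective} as $q\to\infty$.
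\end{proof}

\begin{remark}\label{Rem: questions}
Theorem \ref{Thm: intro separation} answers the boundedness question for all convex geometries, but our growth estimates have two limitations. First, the upper bounds use left modularity, through Theorem \ref{Thm: resolving} and Lemma \ref{Lem: rank drops}, and we do not claim them for arbitrary convex geometries. Second, for fixed $k\geq 3$, the bounds in Theorem \ref{Thm: growth higher} differ by a factor of order $\log^2N$.

\textbf{Question:} What are the exact orders of $D_k(N)$ and $F_k(N)$ for $k\geq 3$? In particular, does $D_k(N)/F_k(N)$ tend to infinity, as it does for $k=2$?
\end{remark}

\end{document}
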